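\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
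\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ree}{Re}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title{A gap theorem for local embeddability of $C^*(\F_\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a dichotomy for all unital $C^*$-algebras $A$. Either every
finite-dimensional subspace of $C^*(\F_\infty)$ embeds almost completely
isometrically into $\K\otimes A$, or every copy of $\ell_1^n$, $n\ge3$, in
$\K\otimes A$ has distortion at least $n^\alpha$, where $\alpha>0$ is an
absolute constant. One good copy of $\ell_1^3$ therefore forces the first
alternative, and this alternative excludes local reflexivity. We show that it
holds for every non-nuclear algebra with the local lifting property (LLP).
Hence, after stabilization, the algebras with the LLP have exactly two local
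types. Finally, for a group $G$ with the factorization property, $C^*(G)$
locally embeds into $C^*(\F_\infty)$ if and only if it has the LLP.
\end{abstract}
\maketitle

\section{Introduction}

Since Kirchberg's paper \cite{Kirchberg}, the full $C^*$-algebra of the free
group has been the model algebra with the local lifting property (LLP). Junge
and Pisier \cite{JP} began the study of its finite-dimensional subspaces.
Roydor \cite{RoyA} recently developed local embeddability into
$C^*(\F_\infty)$ as an analogue of QWEP, and showed that it fails for
$C^*(\SL_3(\Z))$. These results identify algebras that are too large to fit
locally into $C^*(\F_\infty)$. Here we ask when $C^*(\F_\infty)$ fits locally
into a given algebra.

Let us fix the terminology. An operator space $X$ \emph{locally embeds} into
$Y$ if, for every finite-dimensional $E\subset X$ and every $\varepsilon>0$,
there is $F\subset Y$ with $d_{\cb}(E,F)<1+\varepsilon$. Two spaces are
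\emph{locally equivalent} if each locally embeds into the other. As in
\cite{JP,RoyA}, $d_f(A)=1$ means that $A$ locally embeds into
$C^*(\F_\infty)$. We write $\K$ for the compact operators on $\ell_2$,
$U_1,U_2,\dots$ for the free generators of $C^*(\F_\infty)$, and $\ell_1^n$
for the span of $U_1,\dots,U_n$.

The two extreme cases are known. In an exact $C^*$-algebra, every copy of
$\ell_1^n$, $n\ge3$, has distortion at least $n/(2\sqrt{n-1})$
\cite{PisExact}. At the other end, a completely isometric copy of $\ell_1^3$
produces all of $C^*(\F_\infty)$ locally, by a multiplicative domain argument.
That argument gives little for an approximate copy, because the errors grow
with the length of words. Our main result shows that the errors can be
corrected.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ such that every unital $C^*$-algebra
$A$ satisfies exactly one of the following.
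\begin{enumerate}
\item $C^*(\F_\infty)$ locally embeds into $\K\otimes A$.
\item $d_{\cb}(\ell_1^n,E)\ge n^\alpha$ for every $n\ge3$ and every
$n$-dimensional subspace $E\subset\K\otimes A$.
\end{enumerate}
\end{theorem}

In particular, a single three-dimensional subspace with
$d_{\cb}(\ell_1^3,E)<3^\alpha$ implies \textup{(i)}. We know of no earlier
result of this kind. For Banach spaces, James and Pisier \cite{James,Pis73}
proved that the distortion of $\ell_1^n$ is either identically $1$ or grows at
least like a power of $n$. There the exponent depends on the space, and it
tends to $0$ for $\ell_p$ as $p\downarrow1$. The gap in
Theorem~\ref{thm:main} comes from the multiplication of $A$.

Section~\ref{sec:char} characterizes alternative \textup{(i)}.
Section~\ref{sec:gap} proves Theorem~\ref{thm:main} and shows that every
locally reflexive algebra satisfies \textup{(ii)}
(Corollary~\ref{cor:LR}).

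In Section~\ref{sec:LLP} we prove that every non-nuclear algebra with the LLP
satisfies \textup{(i)}. Thus, if $A$ has the LLP, then $\K\otimes A$ is locally
equivalent either to $\K$ or to $C^*(\F_\infty)$ (Corollary~\ref{cor:two}).
Pisier's non-nuclear algebra with the WEP and the LLP \cite{PisWEP} was
constructed to have the same finite-dimensional subspaces as
$C^*(\F_\infty)$; after stabilization, this feature is unavoidable.

Section~\ref{sec:groups} returns to the group algebras of \cite{RoyA}. For
groups with the factorization property, in particular for residually finite
groups, we show that $d_f(C^*(G))=1$ is equivalent to the LLP.

We shall use the following facts, for which we refer to \cite{PisBook} and
\cite{RoyA}. An algebra $A$ has the LLP if and only if the minimal and maximal
norms agree on $A\odot\B(\ell_2)$. They then agree on $A\odot W$ for every
injective von Neumann algebra $W$ \cite{Kirchberg}. If $A\subset\B(H)$ and
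$d_f(A)=1$, then for such $W$ the Junge--Pisier theorem
\cite[Theorem~4.5]{JP} gives
\begin{equation}\label{eq:JP}
\|z\|_{\B(H)\otimes_{\max}W}=\|z\|_{\min}\qquad(z\in A\odot W).
\end{equation}
The LLP implies $d_f=1$, and both properties pass from $A$ to $M_k(A)$.

Our basic invariant is
\[
\gamma_n(A)=\sup_x\ \inf_w\ \frac1n\Bigl\|\sum_{i=1}^n x_i\otimes w_i\Bigr\|.
\]
The supremum is over all $k$ and all contractions $x_1,\dots,x_n\in M_k(A)$.
The infimum is over all $d$ and all unitaries $w_1,\dots,w_n\in M_d$. The next
proposition is the blocking argument of \cite{James,Pis73}, with unitary
matrices in place of signs.

\begin{proposition}\label{prop:James}
Let $A$ be a unital $C^*$-algebra and write $\gamma_n=\gamma_n(A)$.
\begin{enumerate}
\item $\gamma_{nm}\le\gamma_n\gamma_m$ and
$(n+m)\gamma_{n+m}\le n\gamma_n+m\gamma_m$.
\item Either $\gamma_n=1$ for all $n$, or $\gamma_n\to0$.
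\item $d_{\cb}(\ell_1^n,E)\ge1/\gamma_n$ for every $n$-dimensional
$E\subset\K\otimes A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_{ij}$, $i\le n$, $j\le m$, be contractions and let $\varepsilon>0$.
Choose unitaries $v_{ij}$ such that each $z_i=\sum_jx_{ij}\otimes v_{ij}$ has
norm at most $m(\gamma_m+\varepsilon)$. By tensoring with identity matrices we
may take them all of the same size. Next choose unitaries $w_i$ with
$\|\sum_iz_i\otimes w_i\|\le nm(\gamma_n+\varepsilon)(\gamma_m+\varepsilon)$.
The unitaries $v_{ij}\otimes w_i$ give the first inequality in \textup{(i)}.
The second is the triangle inequality.

If $\gamma_m<1$, dividing $n$ by $m^r$ gives $n\gamma_n\le n\gamma_m^r+m^r$.
This proves \textup{(ii)}.

Finally, let $T:\ell_1^n\to E$ satisfy $\|T\|_{\cb}\le1$ and
$\|T^{-1}\|_{\cb}\le D$. The representation $U_i\mapsto\bar w_i$ shows that
$\|\sum U_i\otimes w_i\|=n$ for all unitary matrices $w_i$. Hence
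$\|\sum T(U_i)\otimes w_i\|\ge n/D$. Approximating the $T(U_i)$ by
contractions in some $M_k(A)$ gives \textup{(iii)}.
\end{proof}

\section{Characterisations}\label{sec:char}

We first show that the numbers $\gamma_n(A)$ detect alternative \textup{(i)}
of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:char}
For a unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $C^*(\F_\infty)$ locally embeds into $\K\otimes A$.
\item $\gamma_n(A)=1$ for every $n$.
\item For all $n$ and $\varepsilon>0$ there are $k$ and unitaries
$x_1,\dots,x_n\in M_k(A)$ with the following property. For all $d$ and all
unitaries $w_1,\dots,w_n\in M_d$, there is a u.c.p.\ map
$\psi:M_k(A)\to M_d$ with $\|\psi(x_i)-w_i\|\le\varepsilon$ for $i\le n$.
\end{enumerate}
\end{theorem}

We need two lemmas. Let $\cN\subset\B(\cH)$ be a von Neumann algebra. For
$\xi\in\cH$, let $\omega_\xi$ be the vector functional of $\xi$ on $\cN$. Let
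$\hat\xi$ be its representative in the positive cone of the standard form
$L^2(\cN)$. We recall from \cite{HaaSF} that
\[
\|\hat\xi-\hat\eta\|^2\le\|\omega_\xi-\omega_\eta\|,
\qquad \widehat{u\xi}=uJuJ\hat\xi\quad(u\in\cN\text{ unitary}).
\]
Part \textup{(ii)} below is a form of Uhlmann's theorem \cite{Uhlmann}.

\begin{lemma}\label{lem:std}
Let $\xi,\eta\in\cH$.
\begin{enumerate}
\item For every contraction $s\in\cN'$,
\[
\|\hat\xi-\hat\eta\|^2\le\|\xi\|^2-\|s\xi\|^2+\|s\xi-\eta\|\,(\|\xi\|+\|\eta\|).
\]
\item There is a contraction $t\in\cN'$ with
$\|t\xi-\eta\|\le\|\hat\xi-\hat\eta\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\omega_\xi-\omega_{s\xi}$ is positive and has norm
$\|\xi\|^2-\|s\xi\|^2$. Moreover
$\|\omega_{s\xi}-\omega_\eta\|\le\|s\xi-\eta\|(\|\xi\|+\|\eta\|)$. This gives
\textup{(i)}.

For \textup{(ii)}, let $v_1,v_2:L^2(\cN)\to\cH$ be the $\cN$-linear partial
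isometries defined by $v_1(a\hat\xi)=a\xi$ and $v_2(a\hat\eta)=a\eta$ for
$a\in\cN$, and by zero on the orthogonal complements. Then
$t=v_2v_1^*\in\cN'$ and $t\xi-\eta=v_2(\hat\xi-\hat\eta)$.
\end{proof}

\begin{lemma}\label{lem:inv}
Suppose that $\gamma_{n+1}(A)>1-\delta^2/(8(n+1))$. Then there are $k$ and
contractions $z_1,\dots,z_n\in M_k(A)$ with the following property. Represent
$M_k(A)$ faithfully on an infinite-dimensional Hilbert space $H$. For all
unitaries $w_1,\dots,w_n\in M_d$ there is a unit vector
$\xi\in H\otimes\C^d$ with
\[
\|(z_i\otimes w_i)\xi-\xi\|\le\delta,\qquad
\|(z_i\otimes w_i)^*\xi-\xi\|\le\delta\qquad(i\le n).
\]
\end{lemma}

\begin{proof}
Choose contractions $x_0,\dots,x_n$ such that
$\|\sum x_i\otimes w_i\|>n+1-\delta^2/8$ for all unitaries $w_i$, and put
$z_i=x_0^*x_i$. Given $w_1,\dots,w_n$, set $w_0=1$ and $X_i=x_i\otimes w_i$.
There are unit vectors $\xi,\zeta$ with
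$\Ree\langle X_i\xi,\zeta\rangle\ge1-\delta^2/8$ for every $i$. Then
$\|X_i\xi-\zeta\|\le\delta/2$ and $\|X_i^*\zeta-\xi\|\le\delta/2$. Hence
$\|X_j^*X_i\xi-\xi\|\le\delta$ for all $i,j$.
\end{proof}

We also use quantum expanders \cite{Hastings}, in the form given in
\cite[Lemma~4.3]{IoanaJEMS}. There is an absolute constant $C_0$ such that,
for every $d$, there are unitaries $R_1,R_2\in M_d$ with
\begin{equation}\label{eq:qexp}
\|h-\tr_d(h)1\|_{\HS}^2\le C_0\sum_{j=1}^2\|R_j^*hR_j-h\|_{\HS}^2
\qquad(h\in M_d).
\end{equation}
Below, $\tr_d$ is the normalized trace and $\|\cdot\|_2$ is the normalized
Hilbert--Schmidt norm.

Finally, we use Fan's minimax theorem \cite{Fan}. Let $f(t,\omega)$ be a real
function which is convex in $t$ on a convex set, and affine and continuous in
$\omega$ on a compact convex set. Then
$\inf_t\max_\omega f=\max_\omega\inf_tf$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
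The implication \textup{(i)}$\Rightarrow$\textup{(ii)} follows from
Proposition~\ref{prop:James}\textup{(iii)}. Assume \textup{(ii)} and fix $n$.
We prove \textup{(iii)} in two steps.

\smallskip\noindent
\emph{Step 1: approximation in $\|\cdot\|_2$.} We claim that for every
$\eta>0$ there are contractions $z_1,\dots,z_n$ in some $B=M_k(A)$ with the
following property. For all $d$ and all contractions $c_i\in M_d$, some
u.c.p.\ map $\psi:B\to M_d$ satisfies $\|\psi(z_i)-c_i\|_2\le\eta$.

Dilating the $c_i$ to unitaries in $M_{2d}$ and compressing costs a factor
$\sqrt2$, so we may assume that the $c_i=w_i$ are unitary. Take
$z_1,\dots,z_{n+2}$ from Lemma~\ref{lem:inv}, for a small $\delta$, and put
$w_{n+j}=R_j$. Apply that lemma to the $\bar w_i$ and view $\xi$ as an operator
$\C^d\to H$. Then $\|\xi\|_{\HS}=1$ and
$\|z_i\xi-\xi w_i\|_{\HS}\le\delta$.

When $\cN$ is the algebra of right multiplications, $\hat\xi$ is identified
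with $|\xi|$. Lemma~\ref{lem:std}\textup{(i)} therefore gives
$\|R_j^*|\xi|R_j-|\xi|\|_{\HS}^2\le4\delta$. Since $|\xi|$ is positive and has
norm one, \eqref{eq:qexp} yields
$\||\xi|-d^{-1/2}1\|_{\HS}^2\le16C_0\delta$. Write $\xi=V|\xi|$ with $V$ an
isometry. Then $\psi=V^*(\cdot)V$ satisfies
$\|\psi(z_i)-w_i\|_2\le\delta+8\sqrt{C_0\delta}$, and the claim follows.

\smallskip\noindent
\emph{Step 2: approximation in norm.} Fix $L,\eta>0$, take the $z_i$ from
Step~1, and put $\theta=5n^2/L+ne^L\eta$. Fix unitaries $w_i\in M_d$. For a
u.c.p.\ map $\psi:B\to M_d$, set
\[
h(\psi)=\sum_{i=1}^n\Ree\bigl(1-w_i^*\psi(z_i)\bigr)\ge0.
\]
Let $\rho_0$ be an invertible density matrix. We shall find $\psi$ with
$\Tr(\rho_0h(\psi))\le2\theta$.

Put $\Phi(a)=\frac1n\sum_iw_iaw_i^*$ and
$\rho=\sum_{r\ge0}2^{-r-1}\Phi^r(\rho_0)$. This is a density matrix with
$\rho\ge\rho_0/2$ and $w_i\rho w_i^*\le2n\rho$. Diagonalize $\rho$, with
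eigenvalues $\lambda_a$. For $w=w_i$ we have
$\|\rho^{-1/2}w\rho^{1/2}\|^2\le2n$, so
$\sum_a|w_{ab}|^2\lambda_b/\lambda_a\le2n$ for every $b$. Since
$|\log r|\le r+1/r$,
\[
\sum_{a,b}\lambda_b|w_{ab}|^2\,|\log\lambda_a-\log\lambda_b|
\le\sum_{a,b}|w_{ab}|^2\Bigl(\lambda_a+\frac{\lambda_b^2}{\lambda_a}\Bigr)
\le1+2n.
\]
Cut $\R$ into intervals of length $L$ with a uniformly random shift. Two
points $s,t$ are separated with probability at most $|s-t|/L$. Hence, for some
shift, the corresponding nonzero spectral projections $e_r$ of $\log\rho$ and
the contractions $c_{i,r}=e_rw_ie_r$ satisfy
\[
\sum_i\Bigl(1-\sum_r\Tr(\rho\,c_{i,r}^*c_{i,r})\Bigr)\le5n^2/L.
\]
Step~1 gives u.c.p.\ maps $\psi_r:B\to e_rM_de_r$ with
$\|\psi_r(z_i)-c_{i,r}\|_2\le\eta$. Since
$\|\rho e_r\|\operatorname{rank}(e_r)\le e^L\Tr(\rho e_r)$, we have
\[
\bigl|\Tr\bigl(\rho\,c_{i,r}^*(\psi_r(z_i)-c_{i,r})\bigr)\bigr|
\le e^L\eta\Tr(\rho e_r).
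\]
Thus $\psi=\bigoplus_r\psi_r$ satisfies $\Tr(\rho h(\psi))\le\theta$, and
hence $\Tr(\rho_0h(\psi))\le2\theta$.

Invertible densities are dense, so the minimax theorem gives one $\psi$ with
$h(\psi)\le3\theta$. Every contraction $c$ satisfies
$(1-c)^*(1-c)\le2\Ree(1-c)$. Therefore $\|\psi(z_i)-w_i\|^2\le6\theta$.
Choosing first $L$ and then $\eta$ makes $\theta$ as small as we wish. To
obtain \textup{(iii)}, dilate each $z_i$ to a unitary $x_i\in M_2(B)$ and
precompose $\psi$ with the compression to the first corner.

\smallskip
Finally, assume \textup{(iii)}. By a standard perturbation, it suffices to
embed the span $E$ of the ball $S$ of radius $\ell$ in $\F_n$. Let
$T:C^*(\F_n)\to M_k(A)$ be the $*$-homomorphism with $T(U_i)=x_i$. Given $w$,
write $\psi=V^*\pi(\cdot)V$. Then $\|\pi(x_i)V-Vw_i\|\le\sqrt{2\varepsilon}$,
so $\|\psi(T(U_g))-w_g\|\le\ell\sqrt{2\varepsilon}$ for $g\in S$. For matrices
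$b_g$ it follows that
\[
\Bigl\|\sum_{g\in S}w_g\otimes b_g\Bigr\|
\le\Bigl\|\sum_{g\in S}T(U_g)\otimes b_g\Bigr\|
+\ell|S|\sqrt{2\varepsilon}\,\Bigl\|\sum_{g\in S}U_g\otimes b_g\Bigr\|.
\]
Since $C^*(\F_n)$ is residually finite-dimensional, the supremum over $w$ of
the left side is $\|\sum U_g\otimes b_g\|$. Hence the distortion of $T|_E$
tends to $1$ as $\varepsilon\to0$.
\end{proof}

\section{Expanders and the gap}\label{sec:gap}

The main point in Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:gap}
There is an absolute constant $\varepsilon_0>0$ such that, for every unital
$C^*$-algebra $A$, the inequality $\gamma_3(A)>1-\varepsilon_0$ implies
$\gamma_n(A)=1$ for all $n$.
\end{theorem}

By Proposition~\ref{prop:James}\textup{(ii)}, it is enough to produce
arbitrarily large families at a fixed loss. We shall place the unitaries $w_y$
at the vertices of an expander, and find elements of the algebra that move
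between its vertices. The loss will not depend on the size of the graph.

Fix a family of finite sets $Y$ of unbounded size, with permutations
$\sigma_1,\sigma_2$ of each $Y$, and a constant $C$ such that
\begin{equation}\label{eq:exp}
\E_{y,y'}\|f(y)-f(y')\|^2\le C\sum_{j=1}^2\E_y\|f(y)-f(\sigma_jy)\|^2
\end{equation}
for every Hilbert space valued function $f$ on $Y$. Here $\E$ denotes the
uniform average. One may take $Y=\SL_2(\Z/p\Z)$ with the two elementary
generators \cite{Lubotzky}.

\begin{lemma}\label{lem:decoder}
Let $s_1,s_2$ be contractions in a unital $C^*$-algebra $B$, let $Y$ be as
above, and let $\theta>0$. There are contractions $t_{y,y'}\in B$ with the
following property. Let $\pi$ be any unital representation of $B$, and let
$(\xi_y)_{y\in Y}$ be vectors with
\begin{equation}\label{eq:frame}
\E_y\|\xi_y\|^2=1,\qquad
\E_y\|\pi(s_j)\xi_y-\xi_{\sigma_jy}\|^2\le\theta^2\quad(j=1,2).
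\end{equation}
Then $\E_{y,y'}\|\pi(t_{y,y'})\xi_{y'}-\xi_y\|^2\le9C\theta$.
\end{lemma}

\begin{proof}
A family with $\E_y\|\xi_y\|^2=1$ defines a state on $M_Y(B)$ by
\[
\omega(b\otimes e_{y,y'})=|Y|^{-1}\langle\pi(b)\xi_{y'},\xi_y\rangle.
\]
By the GNS construction, every state arises in this way. Each average in the
statement is the value of $\omega$ on an element of $M_Y(B)$ that does not
depend on $\pi$ or $(\xi_y)$. So the states satisfying \eqref{eq:frame} form a
weak$^*$ compact convex set $\mathcal S$, which we may assume nonempty. The
function
\[
f(t,\omega)=\E_{y,y'}\|\pi(t_{y,y'})\xi_{y'}-\xi_y\|^2
\]
is convex in the family of contractions $t=(t_{y,y'})$, and is affine and
continuous in $\omega$. By the minimax theorem, it suffices to prove that
$\inf_tf(t,\omega)\le8C\theta$ for each fixed $\omega\in\mathcal S$.

Put $\cN=\pi(B)'$. Since $\sigma_j$ is a permutation, the Cauchy--Schwarz
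inequality gives
\[
\E_y\bigl(\|\xi_y\|^2-\|\pi(s_j)\xi_y\|^2\bigr)
=\E_y\bigl(\|\xi_{\sigma_jy}\|^2-\|\pi(s_j)\xi_y\|^2\bigr)\le2\theta.
\]
Lemma~\ref{lem:std}\textup{(i)} now yields
$\E_y\|\hat\xi_y-\hat\xi_{\sigma_jy}\|^2\le4\theta$. By \eqref{eq:exp},
\[
\E_{y,y'}\|\hat\xi_y-\hat\xi_{y'}\|^2\le8C\theta.
\]
Lemma~\ref{lem:std}\textup{(ii)} provides contractions $T_{y,y'}\in\pi(B)''$
with $\|T_{y,y'}\xi_{y'}-\xi_y\|\le\|\hat\xi_{y'}-\hat\xi_y\|$. By Kaplansky's
theorem, they are strong limits of images of contractions in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose $0<\delta\le1/4$ so that $\theta=6\delta$ satisfies
$\theta+6\sqrt{C\theta}\le1/2$, and put $\varepsilon_0=\delta^2/24$. Take
$z_1,z_2\in B=M_k(A)\subset\B(H)$ from Lemma~\ref{lem:inv}, and set
\[
s_0=z_2^*z_1z_2,\qquad s_1=z_1,\qquad s_2=z_2^2.
\]
Fix $Y$ and take $t_{y,y'}$ from Lemma~\ref{lem:decoder}. Define contractions
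\[
x_y=\bigoplus_{y'\in Y}t_{y,y'}^*\,s_0\,t_{y,y'}\in M_Y(B)\qquad(y\in Y).
\]
We claim that $\|\sum_yx_y\otimes w_y\|\ge|Y|/2$ for all unitaries
$w_y\in M_d$. This gives $\gamma_{|Y|}(A)\ge1/2$ for arbitrarily large $Y$, and
the theorem then follows from Proposition~\ref{prop:James}\textup{(ii)}.

Define unitaries $W_1,W_2$ on $\ell_2(Y\times\{0,1\})\otimes\C^d$ by
\[
\begin{aligned}
W_1(e_{y,0}\otimes h)&=e_{\sigma_1y,0}\otimes h,&
W_1(e_{y,1}\otimes h)&=e_{y,1}\otimes w_yh,\\
W_2(e_{y,0}\otimes h)&=e_{y,1}\otimes h,&
W_2(e_{y,1}\otimes h)&=e_{\sigma_2y,0}\otimes h.
\end{aligned}
\]
The words $W_2^*W_1W_2$, $W_1$ and $W_2^2$ preserve the two layers
$Y\times\{0\}$ and $Y\times\{1\}$. On the layer $Y\times\{0\}$ they act as
$\bigoplus_yw_y$, $\sigma_1$ and $\sigma_2$, respectively.

Let $\xi=\xi^0+\xi^1$ be the vector given by Lemma~\ref{lem:inv} for
$W_1,W_2$, split according to the layers. Since $W_2$ exchanges the layers,
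$\|\xi^1\|\le\|\xi^0\|+\delta$. Hence $\|\xi^0\|\ge1/2$. Each of the three
words, formed from the $z_j\otimes W_j$, moves $\xi^0$ by at most $3\delta$.
Write
\[
\xi^0/\|\xi^0\|=|Y|^{-1/2}\sum_ye_{y,0}\otimes\xi_y,
\qquad \xi_y\in H\otimes\C^d.
\]
Then \eqref{eq:frame} holds for $\pi(b)=b\otimes1$, and also
\begin{equation}\label{eq:data}
\E_y\|(s_0\otimes w_y)\xi_y-\xi_y\|^2\le\theta^2.
\end{equation}

Put $\eta_{y,y'}=\pi(t_{y,y'})\xi_{y'}$. For the unit vector
$\Xi=|Y|^{-1/2}(\xi_{y'})_{y'\in Y}$ we have
\[
\frac1{|Y|}\Bigl\langle\sum_y(x_y\otimes w_y)\Xi,\Xi\Bigr\rangle
=\E_{y,y'}\bigl\langle(s_0\otimes w_y)\eta_{y,y'},\eta_{y,y'}\bigr\rangle.
\]
By Lemma~\ref{lem:decoder}, replacing $\eta_{y,y'}$ by $\xi_y$ changes the
right side by at most $6\sqrt{C\theta}$. By \eqref{eq:data}, the resulting
number is within $\theta$ of $1$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
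The two alternatives clearly exclude each other. Suppose that \textup{(i)}
fails. Theorems~\ref{thm:char} and~\ref{thm:gap} give
$\gamma_3\le1-\varepsilon_0$, and we may assume $\varepsilon_0\le1/3$. We apply
Proposition~\ref{prop:James}\textup{(i)} twice. Grouping in triples gives
$\gamma_n\le1-\varepsilon_0/2$ for all $n\ge3$. Writing $n$ in base $3$, with
$3^r\le n<3^{r+1}$, gives
\[
n\gamma_n\le2\sum_{j=0}^r3^j(1-\varepsilon_0)^j\le4n(1-\varepsilon_0)^r.
\]
Together these bounds give $\gamma_n\le n^{-\alpha}$ for all $n\ge3$, with
$\alpha>0$ depending only on $\varepsilon_0$.
Proposition~\ref{prop:James}\textup{(iii)} completes the proof.
\end{proof}

\begin{remark}
The principle behind Lemma~\ref{lem:decoder} comes from quantum error
correction: information that is almost invisible to the commutant can be
recovered inside the algebra. See \cite{BenyOreshkov} for the
finite-dimensional theory. The standard form is combined with a spectral gap,
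for a different purpose, in \cite[Sections~3 and~4]{RoyB}. What matters here
is that one family $(t_{y,y'})$ works in every representation, with an error
independent of $|Y|$.
\end{remark}

A single good copy of $\ell_1^3$ also has global consequences. Recall that a
unital algebra $B$ is \emph{locally reflexive} if the inclusion of each
finite-dimensional operator system $F\subset B^{**}$ is a pointwise weak$^*$
limit of completely positive contractions $F\to B$. This property passes to
matrix algebras over $B$; see \cite[Chapter~9]{BO}. The next proof uses
property $(T)$ in the manner of Connes and Jones \cite{CJ}.

\begin{corollary}\label{cor:LR}
Suppose that $A$ satisfies alternative \textup{(i)} of
Theorem~\ref{thm:main}. Then $L(\SL_3(\Z))$ embeds into a corner of
$(\K\otimes A)^{**}$ with a normal conditional expectation, and $A$ is not
locally reflexive.
\end{corollary}

\begin{proof}
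Put $\Gamma=\SL_3(\Z)$ and $P=L(\Gamma)$, and let $S$ be a finite generating
set. For a small $\varepsilon$, take unitaries
$x_s\in B=M_k(A)\subset\B(H)$, $s\in S$, from
Theorem~\ref{thm:char}\textup{(iii)}. Apply that condition to the regular
representations of a separating chain of finite quotients of $\Gamma$, and
extend the resulting maps to $\B(H)$ by Arveson's theorem. Pass to the tracial
ultraproduct, which contains $P$, and compose with the expectation onto $P$.
We obtain a u.c.p.\ map $\Psi:\B(H)\to P$ with
$\|\Psi(x_s)-\lambda_s\|\le\varepsilon$.

Let $(\pi,\cH,\xi)$ be the Stinespring bimodule of $\Psi$. Thus $P$ acts
normally on the right, and $\langle\pi(a)\xi y,\xi\rangle=\tau(\Psi(a)y)$. In
particular $\|\pi(x_s)\xi-\xi\lambda_s\|^2\le2\varepsilon$. The algebra
$\cN=\pi(B)'$ contains the right action of $P$. Write $r_g$ for right
multiplication by $\lambda_g^{-1}$. By Lemma~\ref{lem:std}\textup{(i)},
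$\hat\xi$ is almost invariant under the representation $g\mapsto r_gJr_gJ$ of
$\Gamma$ on $L^2(\cN)$.

If $\varepsilon$ is small enough, property $(T)$ shows that the projection of
$\hat\xi$ onto the invariant vectors is nonzero. This projection lies in the
closed convex hull of the orbit, hence in the positive cone. It therefore
defines a normal state of $\cN$ whose centralizer contains the right action of
$P$. Represent this state by a unit vector $\eta\in\cH\otimes\ell_2$.

For $y\in P$, define $\vartheta(y)(a\eta)=a(\eta y)$ for $a\in\cN$, and
$\vartheta(y)=0$ on $(\cN\eta)^\perp$. By the centralizer condition,
$\vartheta(y)$ is isometric on $\cN\eta$ when $y$ is unitary. It follows that
$\vartheta$ is a normal $*$-homomorphism of $P$ into
$\pi(B)''\vt\B(\ell_2)$, which is a direct summand of $(\K\otimes B)^{**}$.
Since $P$ is a factor, the map $V:L^2(P)\to\cH\otimes\ell_2$, $Vy=\eta y$, is
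isometric. Then $\mathcal E=V^*(\cdot)V$ is a normal u.c.p.\ map from the
commutant of the right action into $P$, and $\mathcal E\vartheta=\id_P$. This
proves the first assertion.

Suppose that $A$ is locally reflexive, and let $F\subset P$ be a
finite-dimensional operator system. Compress $\vartheta$ to
$M_r(\pi(B)'')$ for large $r$, and apply local reflexivity of $M_r(B)$. This
gives completely positive contractions $\phi:F\to M_r(B)$ for which
$\mathcal E\circ(\id_r\otimes\pi)\circ\phi$ approximates the inclusion of $F$
pointwise weak$^*$. Each $\phi$ extends to a completely positive contraction
$\B(L^2(P))\to M_r(\B(H))$, and $\mathcal E\circ(\id_r\otimes\pi)$ maps all of
$M_r(\B(H))$ into $P$. A cluster point of the compositions is a conditional
expectation of $\B(L^2(P))$ onto $P$. This is impossible, because $\Gamma$ is
not amenable.
\end{proof}

\begin{remark}
Zhao and Dong \cite{ZD} recently constructed a locally reflexive
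$C^*$-algebra that is not exact. By Corollary~\ref{cor:LR}, every locally
reflexive algebra still shares with exact algebras a lower bound $n^\alpha$ on
the distortion of $\ell_1^n$. Their example also shows that alternative
\textup{(ii)} does not imply exactness.
\end{remark}

\section{Non-injective representations and local lifting}\label{sec:LLP}

We now show that alternative \textup{(i)} is forced by a lifting hypothesis
together with one non-injective representation.

\begin{theorem}\label{thm:LLP}
Let $A\subset\B(H)$ be a unital $C^*$-algebra, and let $\pi$ be a unital
representation such that $M=\pi(A)''$ is not injective. Assume one of the
following.
\begin{enumerate}
\item $A$ has the LLP.
\item $d_f(A)=1$, and $\pi$ extends to a u.c.p.\ map $\B(H)\to M$.
\end{enumerate}
Then $\K\otimes A$ is locally equivalent to $C^*(\F_\infty)$.
\end{theorem}

The extension in \textup{(ii)} exists for the GNS representation of an
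amenable trace \cite[Theorem~3.1.6]{Brown}. This is the situation of
\cite[Section~4]{RoyA}.

The first lemma extracts a spectral gap from $M$, which may be of type III. We
regard $M_k(M)$ as a corner of $M\vt\B(\ell_2)$ and write
$\pi_k=\id_k\otimes\pi$.

\begin{lemma}\label{lem:core}
Let $\rho,\delta>0$. There is a Hilbert space $\cH$ with commuting normal
representations of $M\vt\B(\ell_2)$ and of a tracial von Neumann algebra
$(N,\tau)$, with the following property. There are unitaries
$r_1,\dots,r_m\in N$, contractions $a_1,\dots,a_m$ in some $M_k(A)$, and a
unit vector $\xi_0\in\cH$ such that
\[
\Bigl\|\frac1m\sum_jr_j\otimes\bar r_j\Bigr\|_{\min}\le\rho,
\qquad
\Ree\langle\pi_k(a_j)r_j\xi_0,\xi_0\rangle\ge1-\delta\quad(j\le m).
\]
\end{lemma}

\begin{proof}
By Takesaki duality \cite[Chapters~X and~XII]{Takesaki}, we can write
\[
M\vt\B(\ell_2)\cong\widetilde M\rtimes_\beta\R,
\]
where $\widetilde M$ is semifinite, with trace $\Tr$. Crossed products by $\R$
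preserve injectivity, so $\widetilde M$ is not injective. Hence some corner
$p\widetilde Mp$ with $\Tr(p)<\infty$ is not injective.

Haagerup \cite[Lemma~2.2]{HaaInj} proved that a non-injective finite von
Neumann algebra has a central summand containing unitaries $u_1,\dots,u_m$ with
$\|\frac1m\sum u_j\otimes\bar u_j\|<1$. Replace $p$ by the unit of this
summand, and normalize $\Tr(p)=1$. Replacing the $u_j$ by all their products of
a large fixed length makes the norm at most $\rho$.

Let $\cH=L^2(\R,L^2(\widetilde M)p)$. The crossed product acts on $\cH$ by
translations and by the operators
$(\iota(x)\xi)(t)=\beta_{-t}(x)\xi(t)$, $x\in\widetilde M$. It commutes with
the algebra $N$ of pointwise right multiplications by $p\widetilde Mp$. Let
$r_j$ be right multiplication by $u_j^*$. Let $\xi_0(t)=f(t)p$, where
$f\in L^2(\R)$ is a unit vector. Then
\[
(\iota(u_j)r_j\xi_0)(t)=f(t)\,\beta_{-t}(u_j)u_j^*.
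\]
If $f$ is supported close to $0$, this vector is close to $\xi_0$, by
continuity of $\beta$. Finally, Kaplansky's theorem approximates the
contractions $\iota(u_j)\in M\vt\B(\ell_2)$ strongly by images of contractions
in some $M_k(A)$.
\end{proof}

Fix $n\ge2$, and let $g_1,\dots,g_n$ be the generators of $\F_n$. Let
\[
\Omega=\{1,\dots,m\}^{\F_n\times\{1,\dots,n\}},
\]
with the uniform product measure and the action $(g\omega)(h,i)=\omega(hg,i)$.
We think of $\omega(h,i)$ as the label of the edge from $h$ to $g_ih$ in the
Cayley tree. The crossed product $P=L^\infty(\Omega)\rtimes\F_n$ is generated
by the canonical unitaries $v_1,\dots,v_n$ and the projections
$q_{ij}=1_{\{\omega(e,i)=j\}}$.

Since $\F_n$ is free, there is a unique cocycle $c$, with values in the
unitary group of $N$, such that $c(g_i,\omega)=r_{\omega(e,i)}$. It defines a
covariant representation $\sigma$ on $L^2(\Omega,\cH)$. Functions act by
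multiplication, and
\[
(\sigma(g)\xi)(g\omega)=c(g,\omega)\xi(\omega).
\]
This representation commutes with $M\vt\B(\ell_2)$.

\begin{lemma}\label{lem:normal}
If $\rho<1/(2n)$, then $\sigma$ extends to a normal representation of $P$.
\end{lemma}

\begin{proof}
As an $N$-module, $\cH$ embeds into a multiple of $L^2(N)$. We may therefore
replace $\cH$ by $L^2(N)$. The constant functions with values in $N$ form a
cyclic set. Each of them is the image of the constant function $\zeta=1$ under
a right multiplication, and right multiplications commute with $\sigma$. It is
thus enough to show that the vector functional of $\zeta$ is normal.

For $f\in L^\infty(\Omega)$ and $g\in\F_n$,
\[
\langle\sigma(g)\sigma(f)\zeta,\zeta\rangle
=\int_\Omega f(\omega)\,\tau(c(g,\omega))\,d\omega.
\]
A reduced word $g$ of length $\ell$ traverses $\ell$ distinct edges of the
tree. So $c(g,\omega)$ is a product of $\ell$ independent factors
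$r_j^{\pm1}$, each with a uniformly distributed index $j$. Consequently,
$\int c(g,\omega)\otimes\overline{c(g,\omega)}\,d\omega$ is a product of
$\ell$ factors, each equal to $\frac1m\sum r_j\otimes\bar r_j$ or to its
adjoint. Applying $\tau\otimes\bar\tau$, we get
\[
\sum_{g\in\F_n}\int_\Omega|\tau(c(g,\omega))|^2\,d\omega
\le\sum_{\ell\ge0}(2n\rho)^\ell<\infty.
\]
Hence the functional is given by a vector in $L^2(P)$, and extends to a normal
functional on $P$. The extension is positive by Kaplansky's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLP}]
In both cases $d_f(A)=1$, so $\K\otimes A$ locally embeds into
$C^*(\F_\infty)$. By Theorem~\ref{thm:char}, it remains to prove that
$\gamma_n(A)=1$ for $n\ge2$. Fix $\delta>0$ and $\rho<1/(2n)$, and keep the
notation above.

We first construct matrix models of $P$. Let $Q_l$ be finite quotients of
$\F_n$ whose kernels decrease to $\{e\}$. The group $\F_n$ acts diagonally on
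the finite set
\[
\{1,\dots,m\}^{Q_l\times\{1,\dots,n\}}\times Q_l.
\]
Let $v_i^{(l)}$ be the permutation matrix of $g_i$. Let $q_{ij}^{(l)}$ be the
diagonal projection onto the points with $\omega(e,i)=j$. The elements
\[
x_i^{(l)}=\sum_{j=1}^ma_j\otimes v_i^{(l)}q_{ij}^{(l)}
=(1\otimes v_i^{(l)})\sum_{j=1}^ma_j\otimes q_{ij}^{(l)}
\]
are contractions in a matrix algebra over $A$. By the definition of
$\gamma_n(A)$, there are unitary matrices $w_i^{(l)}$ such that
\begin{equation}\label{eq:small}
\Bigl\|\sum_ix_i^{(l)}\otimes w_i^{(l)}\Bigr\|\le n\gamma_n(A)+\delta
\qquad\text{for every }l.
\end{equation}

The matrices $v_i^{(l)}\otimes w_i^{(l)}$ and $q_{ij}^{(l)}\otimes1$ converge
in $*$-distribution to $v_i$ and $q_{ij}$, whatever the $w_i^{(l)}$ are.
Indeed, every monomial has the form $f^{(l)}v_g^{(l)}\otimes w_g^{(l)}$, where
$f^{(l)}$ is a product of translates of the $q_{ij}^{(l)}$. If $g\ne e$, then
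$g$ has no fixed point on $Q_l$ for large $l$, and the trace vanishes. If
$g=e$, the normalized trace agrees for large $l$ with the corresponding
integral over $\Omega$.

So $P$ embeds into the tracial ultraproduct of these matrix algebras. Let $W$
be their $\ell_\infty$-product, which is injective. Composing the quotient map
with the trace-preserving expectation gives a u.c.p.\ map $\Theta:W\to P$ with
\[
\Theta(y_{ij})=v_iq_{ij},\qquad\text{where }
y_{ij}=\bigl(v_i^{(l)}q_{ij}^{(l)}\otimes w_i^{(l)}\bigr)_l.
\]
Put $z=\sum_{i,j}a_j\otimes y_{ij}\in M_k(A)\odot W$. By \eqref{eq:small},
$\|z\|_{\min}\le n\gamma_n(A)+\delta$.

By Lemma~\ref{lem:normal}, $\sigma\Theta$ is a u.c.p.\ map whose range commutes
with $M\vt\B(\ell_2)$. In case \textup{(i)}, the product of $\pi_k$ and
$\sigma\Theta$ is contractive for the maximal norm, which equals the minimal
norm. In case \textup{(ii)}, this product extends to a contraction on
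$M_k(\B(H))\otimes_{\max}W$, and \eqref{eq:JP} applies. In both cases,
\[
\Bigl\|\sum_{i,j}\pi_k(a_j)\,\sigma(v_iq_{ij})\Bigr\|\le n\gamma_n(A)+\delta.
\]
The coefficient of this operator at the constant function $\xi_0$ is
\[
\frac nm\sum_j\langle\pi_k(a_j)r_j\xi_0,\xi_0\rangle,
\]
whose real part is at least $n(1-\delta)$. Letting $\delta\to0$ gives
$\gamma_n(A)=1$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $A$ be a nonzero unital $C^*$-algebra with the LLP. If $A$ is nuclear, then
$\K\otimes A$ is locally equivalent to $\K$. Otherwise, $\K\otimes A$ is
locally equivalent to $C^*(\F_\infty)$.
\end{corollary}

\begin{proof}
If $A$ is nuclear, then $\K\otimes A$ is exact and contains $\K$. Otherwise
$A^{**}$ is not injective \cite[Chapter~9]{BO}, and we apply
Theorem~\ref{thm:LLP} to the universal representation.
\end{proof}

\begin{remark}
Lemma~\ref{lem:normal} is an operator-algebraic variant of an idea of Gaboriau
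and Lyons \cite{GL}: a sparse random choice of edges in a graph with small
spectral radius behaves freely. Testing tensor norms on sequences of matrices
with a common limit distribution goes back to \cite{JP}.
\end{remark}

\begin{remark}
We do not know whether every non-exact algebra with $d_f(A)=1$ satisfies
alternative \textup{(i)}. Theorem~\ref{thm:LLP} proves this only under its
additional hypotheses. We also leave open the best value of $\alpha$, and
whether $\K\otimes A$ can be replaced by $A$ in our results.
\end{remark}

\section{Groups with the factorization property}\label{sec:groups}

In this last section we show that, for a large class of groups, the
obstructions to the LLP and to local embeddability are the same. A countable
group $G$ has Kirchberg's \emph{factorization property} if the canonical trace
on $C^*(G)$ is amenable. Residually finite groups have this property. We denote
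the canonical unitaries of $C^*(G)$ by $u_g$.

\begin{theorem}\label{thm:groups}
Let $G$ be a countable group with the factorization property. Then
$d_f(C^*(G))=1$ if and only if $C^*(G)$ has the LLP.
\end{theorem}

\begin{proof}
Assume $d_f(C^*(G))=1$; the other direction holds for every algebra. Put
$B=\B(\ell_2)$. Let $x=\sum_gu_g\otimes b_g$ be a finite sum with $b_g\in B$.
Let $\pi$ and $\varrho$ be commuting unital representations of $G$ and $B$ on a
Hilbert space $\cH$. We must show that
$\|\sum\pi(g)\varrho(b_g)\|\le\|x\|_{\min}$.

Represent $C^*(G)$ faithfully on $H$. Amenability of the trace has two
consequences \cite[Theorem~3.1.6]{Brown}.

First, the regular representation extends to a u.c.p.\ map $\B(H)\to L(G)$. By
Fell's absorption principle, $\lambda_g\mapsto\pi(g)\otimes\lambda_g$ extends
to a normal $*$-homomorphism on $L(G)$. Composing, we obtain a u.c.p.\ map
\[
\Phi:\B(H)\to\pi(G)''\vt L(G),\qquad\Phi(u_g)=\pi(g)\otimes\lambda_g.
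\]

Second, there are u.c.p.\ maps $\varphi_l:C^*(G)\to M_{d_l}$ such that the
elements $(\varphi_l(u_g))_l$ form a copy of the regular representation in the
tracial ultraproduct $\cQ=\prod_{\mathcal U}M_{d_l}$. We identify the algebra
they generate with the algebra $R(G)$ of the right regular representation
$g\mapsto\lambda'_g$.

Let $W=\prod_l(B\otimes M_{d_l})$. It acts on the ultraproduct of the Hilbert
spaces $\cH\otimes L^2(M_{d_l})$, through $\varrho$ and left multiplication.
This ultraproduct contains $\cH\otimes L^2(\cQ)$. The compression of $W$ to
that subspace commutes with $\varrho(B)'\otimes1$ and with the right action of
$\cQ$. It therefore takes values in $\varrho(B)''\vt\cQ$. Applying the
expectation from $\cQ$ onto $R(G)$ gives a u.c.p.\ map
\[
\Theta:W\to\varrho(B)''\vt R(G),\qquad
\Theta\bigl((b\otimes\varphi_l(u_g))_l\bigr)=\varrho(b)\otimes\lambda'_g.
\]

Put $z=\sum_gu_g\otimes(b_g\otimes\varphi_l(u_g))_l\in C^*(G)\odot W$. Each map
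$u_g\mapsto u_g\otimes\varphi_l(u_g)$ is u.c.p., so
$\|z\|_{\min}\le\|x\|_{\min}$. The ranges of $\Phi$ and $\Theta$ commute, and
$W$ is injective. By \eqref{eq:JP},
\[
\Bigl\|\sum_g\pi(g)\varrho(b_g)\otimes\lambda_g\lambda'_g\Bigr\|
\le\|z\|_{\B(H)\otimes_{\max}W}=\|z\|_{\min}\le\|x\|_{\min}.
\]
Since $\lambda_g\lambda'_g\delta_e=\delta_e$, restricting to
$\cH\otimes\delta_e$ gives the required inequality.
\end{proof}

Since $C^*(G)$ is nuclear exactly when $G$ is amenable,
Corollary~\ref{cor:two} gives the following trichotomy.

\begin{corollary}
A countable group $G$ with the factorization property satisfies exactly one of
the following.
\begin{enumerate}
\item $G$ is amenable.
\item $C^*(G)$ has the LLP, and $\K\otimes C^*(G)$ is locally equivalent to
$C^*(\F_\infty)$.
\item $C^*(G)$ does not locally embed into $C^*(\F_\infty)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The LLP fails for the full $C^*$-algebras of $\Z^2\rtimes\SL_2(\Z)$ and
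$\SL_3(\Z)$ by \cite{ISW}, and for that of $\F_2\times\F_2$ by
\cite{RoyB,IoanaLLP}. Roydor \cite{RoyA,RoyB} obtained the failure of local
embeddability in these cases by combining an amenable trace with each specific
obstruction. Theorem~\ref{thm:groups} uses his amenable trace idea, and shows
that no information about the obstruction is needed. Thom's groups, also
treated in \cite{RoyA}, lack the factorization property and are not covered by
it.
\end{remark}

\end{document}
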